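\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{\large\bf A note on the failure of the generalized averaged\\ null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 1995 Yurtsever proposed that the averaged null energy in an
asymptotically well-behaved spacetime, though not always positive, has a
finite state-independent lower bound. He argued that such a bound would
exclude macroscopic traversable wormholes. Counterexamples have since been
found for conformal coupling in specially chosen conformally flat
spacetimes. I show that the proposal fails for the minimally coupled
Klein-Gordon field, and that failure is the rule. Starting from any Hadamard
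state, the averaged null energy can be lowered without bound along the radial
null geodesics of every asymptotically flat, static, spherical wormhole. This
holds for any mass of the field, and the null energy need not be raised at
any point of the geodesic. For the massless field, unbounded lowering is
possible along every null geodesic that runs between smooth null infinities
and satisfies the generic condition, apart from a degenerate class of chronal
geodesics. Yurtsever's conclusion about macroscopic wormholes nevertheless
stands, since it can be derived from a known timelike inequality instead.
\end{abstract}

Averaging over part of a light ray does not limit the negative energy of a
quantum field. In four-dimensional Minkowski space, compactly supported
averages of the null energy along a null geodesic take arbitrarily negative
values on Hadamard states [1]. The integral over the whole geodesic is
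nonnegative [2--4]; this is the averaged null energy condition (ANEC). In
curved spacetime the anomalous scaling of the stress-energy tensor can make
the integral negative [3,5], but it does so by an amount independent of the
state. This led Yurtsever [6] to propose a weaker condition. Let $\gamma(v)$
be a complete null geodesic with affine tangent $k^a$, and write
$\rho_\omega(v)=\langle T_{ab}\rangle_\omega k^ak^b$. {\sl Generalized ANEC}
is the statement that
\begin{equation}
\beta\equiv\inf_\omega\int_\gamma\rho_\omega\,dv>-\infty ,
\end{equation}
the infimum being over Hadamard states. When the integral does not converge it
is replaced by $\liminf_{\lambda\to\infty}\int\rho_\omega\,c(v/\lambda)^2dv$,
with $c$ a compactly supported $C^1$ weight; I normalize $c(0)=1$. The main
application in [6] excludes macroscopic wormholes on the assumption that
Eq.\,(1) holds along their radial null geodesics. That assumption was left
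open, as was the conjecture that the static vacuum attains the infimum.

The closest later result is due to Urban and Olum [7]. They reweighted the
states of [1] by a conformal factor and obtained unbounded violations for a
{\sl conformally} coupled field in certain conformally flat spacetimes. Their
method depends on conformal invariance and conformal flatness. Finite
violations on achronal geodesics are also known in holographic theories [8].
For minimal coupling, which obeys the null energy condition classically, ANEC
has been established under various assumptions on Killing horizons [3], in flat
tubes [9], and on achronal geodesics surrounded by null convergence [10]. (See
[11] for a recent review.) In all three settings the tidal curvature vanishes
along $\gamma$. I know of no earlier result that decides Eq.\,(1) for minimal
coupling in four dimensions when the tidal curvature is nonzero.

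In this note I settle the question for wormholes and for nearly all
light rays in asymptotically flat spacetimes. Throughout, $(M,g)$ is globally
hyperbolic with signature $(-+\cdots+)$, and the field obeys
$(\Box-m^2)\phi=0$. I will say that the null energy along $\gamma$
{\sl can be lowered without bound} if for every Hadamard state $\omega$
there are Hadamard states $\omega_n$ and a number $V$ such that
\begin{equation}
\rho_{\omega_n}-\rho_\omega=P_n-Q_n,\qquad P_n,Q_n\ge0,\qquad
\int_{-\infty}^{\infty}P_n\,dv-\int_{-V}^{V}Q_n\,dv\;\to\;-\infty ,
\end{equation}
with each $P_n$ integrable. By dominated convergence, the last expression
bounds $\limsup_{\lambda\to\infty}\int(\rho_{\omega_n}-\rho_\omega)
c(v/\lambda)^2dv$ from above for every weight $c$. Hence Eq.\,(2) implies that
no state minimizes the ANEC integral, and that $\beta$ is not finite under
either definition. Moreover, $\beta=-\infty$ as soon as a single Hadamard state
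has ANEC integral less than $+\infty$.

I first describe a way to modify a state, and then use it to prove Eq.\,(2) in
two settings. Theorem 1 assumes only a property of the causal structure.
Theorem 2 treats asymptotically flat spacetimes. The note ends with wormholes.

{\it Conditioning on a measurement.---} Let $W$ be the two-point function of a
Hadamard state $\omega$. Its antisymmetric part is $iE/2$, where $E$ is, up to
sign, the retarded minus the advanced Green function. The wave front set of $W$
consists of pairs of nonzero null covectors, the first always having one time
orientation and the second the other [12]. Let $f$ be a real test function, or
a real smooth compactly supported density on a spacelike hypersurface. In
either case $W(f,f)$ is defined, and
\[
W(\cdot,f)=h+\tfrac{i}{2}\psi
\]
with $h$ and $\psi=Ef$ real smooth solutions of the field equation. The
solution $\psi$ vanishes outside the causal future and past of the support of
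$f$.

\noindent{\it Lemma 1}: For any positive numbers $N\ge W(f,f)$ and $\delta$,
\begin{equation}
\widetilde W=W-\frac{h\otimes h}{N+\delta}+\frac{\psi\otimes\psi}{4\delta}
\end{equation}
is the two-point function of a Hadamard state $\tilde\omega$. With a prime
denoting $d/dv$ along $\gamma$,
\begin{equation}
\rho_{\tilde\omega}-\rho_\omega=-\frac{(h')^2}{N+\delta}
+\frac{(\psi')^2}{4\delta}.
\end{equation}

\noindent{\it Proof}: The added terms are smooth symmetric bisolutions, so only
positivity needs checking. For a complex test function $F$, the Cauchy-Schwarz
inequality gives $|W(\bar F,f)|^2\le N\,W(\bar F,F)$. (For a surface density
this follows by approximation.) Since
$h(\bar F)=W(\bar F,f)-\frac i2\psi(\bar F)$, a second application gives
\[
\frac{|h(\bar F)|^2}{N+\delta}\le\frac{|W(\bar F,f)|^2}{N}
+\frac{|\psi(\bar F)|^2}{4\delta}\le W(\bar F,F)+\frac{|\psi(\bar F)|^2}{4\delta}.
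\]
Thus $\widetilde W(\bar F,F)\ge0$, and we take $\tilde\omega$ to be the
quasifree state defined by $\widetilde W$. Eq.\,(4) holds because
$T_{ab}k^ak^b=(\phi')^2$ and the renormalization terms cancel in the
difference. $\square$

For a Gaussian state, Eq.\,(3) is the familiar update after measuring
$\phi(f)$ with noise variance $\delta$ [13]. The first new term is the
information gained and the second is the disturbance. The use of a distant
measurement to produce negative energy appears in Hotta's work [14].

{\it Geodesics with a horn.---} The disturbance in Eq.\,(4) is absent if the
measurement is spacelike to all of $\gamma$. A complete null line in Minkowski
space leaves no open region for such a measurement, but a line that is
defocused by curvature can. Let $d=\dim M$. Choose normal coordinates
$(x^0,{\bf x},z)$ at $p=\gamma(0)$, with ${\bf x}\in\BR^{d-2}$ and
$k=\partial_0+\partial_z$, and put
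\[
y_\eps(X,Z)=(0,\;\eps X,\;\eps^2Z).
\]
I will say that $\gamma$ has a {\sl horn} at $p$ if there is a nonempty open
set $O\subset\BR^{d-2}\times\BR$ such that, for all small $\eps>0$, no point of
$y_\eps(O)$ is causally related to any point of $\gamma$. The anisotropic
scaling is that of Penrose's plane-wave limit [15] and of the collimated modes
of [1].

\noindent{\it Theorem 1}: Let $d\ge3$ and $m\ge0$, and let $\gamma$ have a horn
at $p$. For every Hadamard state $\omega$ there are constants $c_0,v_0>0$ and,
for small $\eps$, Hadamard states $\omega_\eps$ such that
\begin{equation}
\rho_{\omega_\eps}\le\rho_\omega\ \text{ on all of }\gamma,\qquad
\rho_{\omega_\eps}\le\rho_\omega-\frac{c_0}{\eps^{d-2}|\ln\eps|}
\ \text{ for }|v|\le v_0 .
\end{equation}
In particular, the null energy along $\gamma$ can be lowered without bound.

\noindent{\it Proof}: Shrink $O$ to a ball on whose closure $X\ne0$ and
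$Z\ne0$, and fix a nonzero $F\ge0$ in $C_0^\infty(O)$. Let $f$ be the density
$F({\bf x}/\eps,z/\eps^2)\,d{\bf x}\,dz$ on the slice $x^0=0$. Its total weight
is $\eps^d\int F$. The solution $\psi$ vanishes near $\gamma$, so Eq.\,(4) with
$\delta=N$ reads $\rho_{\tilde\omega}-\rho_\omega=-(h')^2/2N$. This gives the
first inequality. It remains to estimate $h'$ and $N$.

For spacelike separated points near $p$, the Hadamard form [12] is
\begin{equation}
W=c_d\,U\sigma^{1-d/2}+U_1\ln\sigma+W_0 .
\end{equation}
Here $\sigma$ is half the squared geodesic distance, $c_d>0$, the functions $U$
and $U_1$ are smooth, and $W_0$ is $C^1$. On the diagonal $U=1$ and $dU=0$.

The function $\eps\mapsto\sigma(\gamma(v),y_\eps)$ vanishes at $\eps=0$. Its
first derivative there is $-v\,g(k,X)=0$. Hence
$\hat\sigma=\eps^{-2}\sigma(\gamma(v),y_\eps)$ is smooth in $(v,X,Z,\eps)$ up
to $\eps=0$. In normal coordinates, at $v=\eps=0$,
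\[
\hat\sigma=\tfrac12|X|^2,\qquad \partial_v\hat\sigma=-Z .
\]
So $\hat\sigma$ is bounded away from zero for small $v$ and $\eps$, and
\[
\eps^{d-2}\,\partial_vW(\gamma(v),y_\eps)
=c_d\,\partial_v\bigl(U\hat\sigma^{1-d/2}\bigr)+O(\eps^{d-2}|\ln\eps|).
\]
At $v=\eps=0$ the first term equals $c_d(\frac d2-1)Z(\frac12|X|^2)^{-d/2}$,
which has one sign and is bounded away from zero on $O$. By continuity the same
is true of the right side for $|v|\le v_0$ and small $\eps$. Integrating
against $f$ gives $|h'(v)|\gtrsim\eps^{d}\eps^{2-d}=\eps^2$ for $|v|\le v_0$.

On the slice, $W$ is the locally integrable function in Eq.\,(6), and
$|W(y,y')|\lesssim|y-y'|^{2-d}$. Therefore
\[
W(f,f)\lesssim\eps^d\int_{|z|\le C\eps^2}\int_{|{\bf x}|\le C\eps}
\frac{d{\bf x}\,dz}{(|{\bf x}|^2+z^2)^{(d-2)/2}}
\lesssim\eps^d\int_{|z|\le C\eps^2}\ln\frac{\eps}{|z|}\,dz
\lesssim\eps^{d+2}|\ln\eps| .
\]
Taking $N$ to be a constant multiple of $\eps^{d+2}|\ln\eps|$ proves the second
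inequality. $\square$

{\it Asymptotically flat spacetimes.---} From now on $d=4$. Call the future end
of $\gamma$ {\sl regular} if $M$ is a causally convex open subset of a globally
hyperbolic spacetime $(\tilde M,\tilde g)$, and there is a smooth function
$\Omega$ on $\tilde M$ with the following properties. On $M$, $\Omega>0$ and
$\tilde g=\Omega^2g$. The function $\Omega^{-2}R$, with $R$ the scalar
curvature of $g$, extends smoothly to $\tilde M$. Finally, $\gamma$ has a
future endpoint $q_+$ at which $\Omega=0$ and $d\Omega/d\tilde v\ne0$, where
$d\tilde v=\Omega^2dv$. This is the usual picture of a ray ending on a smooth
null infinity. It implies that $\Omega\sim{\rm const}/v$ along $\gamma$, and
that $\tilde P=\Omega^{-3}\Box\,\Omega$ is the wave operator of $\tilde g$ plus
a smooth potential. A regular past end, with endpoint $q_-$, is defined in the
same way. The two ends may use different extensions.

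In a parallel orthonormal frame for $k^\perp/k$, Jacobi fields are solutions
$\xi:\BR\to\BR^2$ of $\xi''=-K\xi$, where $K(v)$ is the symmetric tidal
curvature matrix. The generic condition says that $K\not\equiv0$. The
four-dimensional space of Jacobi fields carries the symplectic form
$\varpi(\xi_1,\xi_2)=\xi_1\cdot\xi_2'-\xi_1'\cdot\xi_2$.

The field $\Omega\xi$ is a Jacobi field of $\tilde g$, and so is smooth up to
$q_+$. It follows that $\xi'$ and $\xi/v$ have a common limit $\alpha(\xi)$ as
$v\to\infty$. The fields with $\alpha(\xi)=0$ are those for which $\Omega\xi$
vanishes at $q_+$. They form a Lagrangian plane $\LL_+$. A nonzero
$\xi\in\LL_+$ has a nonzero limit $\xi(\infty)$, and
\begin{equation}
\xi'=O(v^{-2}),\qquad \varpi(\xi,\xi_1)=\xi(\infty)\cdot\alpha(\xi_1)
\quad\text{for all }\xi_1 .
\end{equation}
The plane $\LL_-$ is defined likewise at the past end. Borrowing a word from
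optics, I call $\gamma$ {\sl afocal} if $\LL_+=\LL_-$. This is the degenerate
case in which neighboring rays that come in parallel also go out parallel.

\noindent{\it Proposition 1}: An achronal null geodesic with regular ends has a
horn unless it is afocal. Theorem 1 then applies to it for every $m\ge0$.

\noindent{\it Proof}: No point of $\gamma$ lies in $I^-(q_+)$, since it would
then lie in $I^-(\gamma(v))$ for large $v$. Thus $p$ comes before any cut point
of $q_+$ along $\gamma$, and near $p$ the boundary of $J^-(q_+)$ is the smooth
light cone of $q_+$ [16]. On the slice $x^0=0$, the set $J^-(q_+)$ is given by
$z\ge B_+({\bf x})+O(|{\bf x}|^3)$. The quadratic form $B_+$ is fixed by the
null second fundamental form of the cone, and it determines $\LL_+$. Similarly,
$J^+(q_-)$ is given by $z\le B_-({\bf x})+O(|{\bf x}|^3)$. Achronality makes
the interiors of these sets disjoint, so $B_-\le B_+$. If $\LL_+\ne\LL_-$, the
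open set $\{B_-(X)<Z<B_+(X)\}$ is nonempty, and any ball with closure inside it
can serve as $O$. $\square$

For the massless field one can also treat geodesics without a horn.

\noindent{\it Theorem 2}: Let $m=0$, and let $\gamma$ have regular ends and
satisfy the generic condition. Suppose either that $\gamma$ is not afocal or
that it has no conjugate points. Then the null energy along $\gamma$ can be
lowered without bound.

Achronal geodesics have no conjugate points. Therefore, {\sl for the massless
field, an achronal null geodesic with regular ends can have a finite $\beta$
only if its tidal curvature vanishes identically.}

The proof rests on a statement about the Jacobi equation alone. Let $Y$ be a
complex $2\times2$ matrix whose columns are independent Jacobi fields. Call $Y$
{\sl positive} if, on the span of its columns, $\varpi$ vanishes and
$-i\varpi(\bar\xi,\xi)$ is positive definite. No nonzero field in that span can
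vanish at a point or be bounded at an end, since either would give
$\varpi(\bar\xi,\xi)=0$. Hence $D=\det Y$ has no zeros and grows like $v^2$ at
both ends. Put $a=D^{-1/2}$ and
\begin{equation}
A(Y)=\int_{-\infty}^\infty(a')^2\,dv
=\frac14\int_{-\infty}^\infty\frac{(D')^2}{D^3}\,dv .
\end{equation}
There is no complex conjugate in Eq.\,(8): $A$ is the pair-creation term of the
ANEC integral for a high-frequency beam. If $K\equiv0$, then $a$ is holomorphic
in a half-plane and $A=0$.

\noindent{\it Lemma 2}: Under the hypotheses of Theorem 2, $A(Y)\ne0$ for some
positive $Y$.

\noindent{\it Proof}: Suppose that $A$ vanishes on all positive $Y$.

(i) Assume first that $\LL_+\ne\LL_-$. Choose $\xi_\pm\in\LL_\pm$ with
$\varpi(\xi_+,\xi_-)=1$. Then choose a real field $\zeta\notin\LL_+\cup\LL_-$
that is $\varpi$-orthogonal to both. These conditions survive a small change of
$\zeta$ if $\xi_\pm$ are adjusted, because the lines $\LL_\pm\cap\zeta^\perp$
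vary continuously. The fields that vanish somewhere form a one-parameter union
of planes, which has measure zero. So we may assume that $\zeta$ has no zeros.

Put $D_\pm=\det(\zeta,\xi_\pm)$. Expanding the determinants and using the
values of $\varpi$ on the three fields gives
\[
D_+D_-'-D_+'D_-=|\zeta|^2>0 .
\]
Thus the zeros of $D_+$ are simple, and $D_\tau=D_++\tau D_-$ has no zeros when
$\im\tau>0$. By Eq.\,(7), the vector $\xi_+(\infty)$ is orthogonal to
$\alpha(\zeta)\ne0$ but not to $\alpha(\xi_-)$. Hence, as $v\to+\infty$,
\[
D_+\sim b_1v,\quad D_+'\to b_1,\qquad D_-\sim b_2v^2,\quad D_-'\sim2b_2v,
\]
with $b_1,b_2$ real and nonzero. As $v\to-\infty$ the roles of $D_+$ and $D_-$
are exchanged.

Choose a real $\zeta^*$ that is $\varpi$-orthogonal to $\xi_\pm$ and has
$\varpi(\zeta,\zeta^*)=1$. The matrix
$(\zeta+i\eta\zeta^*,\,\xi_++\tau\xi_-)$ is positive for $\eta>0$ and
$\im\tau>0$. Since $|D_\tau|\gtrsim1+v^2$, we may let $\eta\to0$ in Eq.\,(8).
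The holomorphic function
\[
A(\tau)=\frac14\int\frac{(D_+'+\tau D_-')^2}{(D_++\tau D_-)^3}\,dv
\]
therefore vanishes for $\im\tau>0$.

I now show that its third derivative is unbounded as $\tau=i\delta\to0$. Take
$v_1$ so large that $D_+$ and $D_+'$ have no zeros on $[v_1,\infty)$, and split
the integral into three kinds of pieces.

Near each of the finitely many zeros of $D_+$, use a smooth cutoff and the
coordinate $s=D_+/D_-$. The contribution is a sum of terms
$\tau^j\int\chi_j(s)(s+\tau)^{-3}ds$ with $\chi_j\in C_0^\infty$. Integration
by parts shows that all its $\tau$-derivatives stay bounded.

The rest of the range $v\le v_1$ gives a function holomorphic near $\tau=0$,
because $D_-/D_+$ is bounded there and $D_+$ grows like $v^2$ at $-\infty$.

On $v\ge v_1$ the integrand is
\[
\frac{(D_+')^2}{4D_+^3}\;\frac{(1+\tau D_-'/D_+')^2}{(1+\tau D_-/D_+)^3}.
\]
Its third $\tau$-derivative at $\tau=i\delta$ is $O((1+\delta v)^{-4})$. Put
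$b=b_2/b_1$ and
\[
\Gamma(x)=\frac{(1+2x)^2}{(1+x)^3}=1+x-2x^2+\cdots .
\]
Substituting $v=s/\delta$ and using dominated convergence,
\begin{equation}
\lim_{\delta\to0}\,\delta\,\frac{d^3A}{d\tau^3}(i\delta)
=\frac{b^3}{4b_1}\int_0^\infty\Gamma'''(ibs)\,ds
=-\frac{b^2\,\Gamma''(0)}{4ib_1}=\frac{b^2}{ib_1}\ne0 .
\end{equation}
This contradicts $A(\tau)\equiv0$.

(ii) Assume next that $\LL_+=\LL_-$ and that $\gamma$ has no conjugate points.
Let the columns of $Y_0$ be a real basis of $\LL_+$. Then $Y_0$ is everywhere
invertible. Otherwise some point of $\gamma$ would be conjugate to $q_+$, and
by the Morse index theorem [16] any earlier point would be conjugate to a point
before $q_+$. Arrange that $\det Y_0>0$. The matrix $Y_0$ has invertible limits
at both ends, and $Y_0'=O(v^{-2})$. Put
\[
S(v)=\int_0^v(Y_0^TY_0)^{-1}dv,\qquad
Y=Y_0\bigl(1+iS\,{\rm diag}(\delta,\eta)\bigr),\qquad \delta,\eta>0 .
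\]
Since $Y_0^TY_0'$ is symmetric, $Y$ solves the Jacobi equation, and evaluating
$\varpi$ at $v=0$ shows that it is positive.

The matrix $S'$ is bounded and uniformly positive definite, and
$S\,{\rm diag}(\delta,\eta)$ has real eigenvalues. So for fixed $\delta$ and
all $\eta\le1$,
\[
|D|\gtrsim(1+|v|)(1+\eta|v|),\qquad |D'|\lesssim1+\eta|v| .
\]
We may therefore let $\eta\to0$ in Eq.\,(8). With $a_0=(\det Y_0)^{-1/2}$ and
$s=S_{11}$, this gives
\begin{equation}
\int\Bigl[\frac{d}{dv}\Bigl(a_0\,(1+i\delta s)^{-1/2}\Bigr)\Bigr]^2dv=0
\qquad\text{for all }\delta>0 .
\end{equation}
As $\delta\to0$ the bracket tends to $a_0'$ in $L^2$, since the term containing
$s'$ has squared norm $O(\delta)$. As $a_0$ is real, it must be constant.

Let $\nu(s)$ be $ds/dv$ regarded as a function of $s$. Eq.\,(10) now says that
$\int\nu(s)(s-w)^{-3}ds=0$ for $w=i/\delta$. By analyticity and complex
conjugation this holds for all nonreal $w$. The jump across the real axis gives
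$d^2\nu/ds^2=0$, and since $\nu$ is bounded it is constant. The same argument
applies after any constant rotation of the columns of $Y_0$, so $Y_0^TY_0$ is
constant. Then $Y_0^TY_0'$ is both symmetric and antisymmetric. Hence $Y_0'=0$
and $K\equiv0$, contrary to the generic condition. $\square$

\noindent{\it Proof of Theorem 2}: Take $Y$ from Lemma 2, and multiply it by a
constant phase so that $A(Y)<0$. Then $\int(\im a')^2>\int(\re a')^2$, so there
are $V$ and $s>0$ with
\begin{equation}
\Delta\equiv\frac1{1+s}\int_{-V}^V(\im a')^2dv
-\frac1s\int_{-\infty}^\infty(\re a')^2dv>0 .
\end{equation}

I use the Gaussian beam construction [17]. Given a compact null geodesic
segment and an integer $n$, it yields functions
$\Psi^0=e^{i\Lambda\Theta}\sum_j\Lambda^{-j}a_j$ (a finite sum), supported in
an arbitrarily thin tube, with $\Box\Psi^0=O(\Lambda^{-n})$ in $C^n$ along the
segment as $\Lambda\to\infty$. On the geodesic $\Theta=0$ and
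$\nabla^a\Theta=k^a$. Off it, $\im\Theta$ is bounded below by a multiple of the
squared distance. The Hessian of $\Theta$ on $k^\perp/k$ solves the Riccati
equation and can be taken to be $Y'Y^{-1}$. Then $\Box\Theta=D'/D$ on $\gamma$,
and the transport equation shows that the leading amplitude on $\gamma$ is
$a=D^{-1/2}$.

The Taylor coefficients of $\Theta$ and $a_j$ solve ordinary differential
equations along $\gamma$. These are equivalent to the equations making
$\Omega^{-1}\Psi^0$ a beam for $\tilde P$. Each half of $\gamma$ is a compact
segment in its extension, so the beam can be built along all of $\gamma$, with
$\Omega^{-1}\Psi^0$ smooth up to $q_\pm$.

Let $\chi$ rise smoothly from $0$ to $1$ between two Cauchy surfaces on either
side of $p$. Then $f_\Lambda=[\Box,\chi]\Psi^0$ is supported in a fixed compact
set, and
\[
\Psi\equiv(E_{\rm ret}-E_{\rm adv})f_\Lambda
=\Psi^0-E_{\rm ret}(\chi\Box\Psi^0)-E_{\rm adv}((1-\chi)\Box\Psi^0).
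\]
Change the sign of $f_\Lambda$ if needed, so that $\Psi=Ef_\Lambda$. By causal
convexity, each error term is $\Omega$ times a retarded or advanced solution
for $\tilde P$ in the corresponding extension. Only a compact region of that
extension influences its values on $\gamma$. For large $n$, energy estimates on
compact sets show that $\Psi$ is bounded uniformly in $\Lambda$ on the support
of $f_\Lambda$, and that $\Omega^{-1}(\Psi-a)\to0$ in $C^1$ on each closed half
of $\gamma$. Since
$\int|F'|^2dv=\int\Omega^2|dF/d\tilde v|^2d\tilde v$ for any function $F$,
\begin{equation}
\Psi'\to a'\quad\text{in }L^2(\BR,dv).
\end{equation}

By nonstationary phase, the local Fourier transforms of $f_\Lambda$ decrease
rapidly, jointly in $\Lambda$ and in frequency, outside a narrow cone about the
direction of $k_a$. The wave front set of $W$ contains only one time
orientation in its second argument. Hence one of $W(\cdot,\bar f_\Lambda)$ and
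$W(\cdot,f_\Lambda)$ is $O(\Lambda^{-\infty})$, with all derivatives, on compact
sets. Conjugating the beam does not affect Eq.\,(11), so we may assume it is
the first. Then $W(f_\Lambda,\cdot)$ is equally small, and the commutator gives
$W(\cdot,f_\Lambda)=i\Psi+O(\Lambda^{-\infty})$.

Apply Lemma 1 to $f=f_\Lambda+\bar f_\Lambda$. We have $\psi=2\re\Psi$ exactly,
and $h=-\im\Psi+O(\Lambda^{-\infty})$ on compact sets. The function $f_\Lambda$
has size $O(\Lambda)$ and Gaussian width $\Lambda^{-1/2}$ in three directions.
Thus $W(f,f)\lesssim\|f_\Lambda\|_{L^1}\lesssim\Lambda^{-1/2}$, and we can take
$N=C\Lambda^{-1/2}$ and $\delta=sN$. Eq.\,(4) then has the form of Eq.\,(2),
with $P=(\re\Psi')^2/(sN)$ and $Q=(h')^2/((1+s)N)$. By Eqs.\,(11) and (12),
\[
\int_{-\infty}^\infty P\,dv-\int_{-V}^VQ\,dv=-\frac{\Delta+o(1)}{N}\to-\infty .
\qquad\square
\]

No assumption on the behavior of $\omega$ at infinity was needed, because the
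state enters Eq.\,(4) only through the negative term.

One example is the Schwarzschild exterior. To see that its scattering rays have
regular ends, write $r^{-2}g$ in double null coordinates, using retarded time
$u$ and labeling the ingoing radial rays by the value of $-1/r$ at $u=0$. The
metric and $1/r$ are smooth up to the label zero, and any smooth continuation
of this form to positive labels gives the required extension. Rotating a ray
about its incoming direction produces a Jacobi field of length
$r|\sin\varphi|$, where $\varphi$ is the angle swept out. This field is bounded
in the past, and is bounded in the future only if the deflection angle is a
multiple of $\pi$. Theorem 2 therefore covers every scattering ray with any
other deflection angle.

A second example gives $\beta=-\infty$ with no proviso. Let $m=0$, and let $g$
be a small compactly supported perturbation of the Minkowski metric. The
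correspondingly perturbed Einstein cylinder is an extension for both ends. If
$\gamma$ is afocal, then $Y_0$ stays close to a constant invertible matrix, so
there are no conjugate points. Thus Theorem 2 applies whenever $K\not\equiv0$.
Now take any Hadamard state for $\tilde P$ on the cylinder and transfer it to
$M$. Near $q_\pm$ its two-point function differs from that of the Minkowski
vacuum by $\Omega(y)\Omega(y')$ times a smooth function. Hence
$\rho_\omega=O(v^{-4})$, and the ANEC integral in this state is finite. So
{\sl arbitrarily weak, compactly supported curvature makes $\beta=-\infty$
along every null geodesic that satisfies the generic condition.}

{\it Traversable wormholes.---} The spacetimes considered in [6] have the metric
\begin{equation}
g=-e^{2\Phi(l)}dt^2+dl^2+r(l)^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
\qquad l\in\BR .
\end{equation}
I assume only that $\Phi$ and $r$ are smooth, that $\Phi$ is bounded, and that
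$r\gtrsim1+|l|$. This includes every asymptotically flat wormhole of this form,
whether or not its null infinity is smooth.

\noindent{\it Proposition 2}: Every radial null geodesic of Eq.\,(13) has a
horn. Hence Eq.\,(5) holds along it, for every $m\ge0$ and every Hadamard state
$\omega$.

\noindent{\it Proof}: Put $l_*=\int_0^le^{-\Phi}dl$, $u=t-l_*$ and $w=t+l_*$.
By symmetry we may take $\gamma$ to be the curve $u=\vartheta=0$. Along a
future-directed causal curve, $u$ and $w$ are nondecreasing and
$r^2\dot\vartheta^2\le e^{2\Phi}\dot u\dot w$. Suppose that a causal curve joins
$\gamma$ to a point $y$ with $|u(y)|\le1$. Then $|u|\le1$ along the whole curve,
so $re^{-\Phi}\gtrsim1+|w|$ on it. The Cauchy-Schwarz inequality gives
\begin{equation}
\vartheta(y)^2\le|u(y)|\int\frac{e^{2\Phi}}{r^2}\,dw\le C_0\,|u(y)| ,
\end{equation}
with $C_0$ independent of the curve. Take the ${\bf x}$ axes at $p$ tangent to
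the sphere. Since $du$ is proportional to $k_a$ at $p$,
\[
u(y_\eps)=\eps^2\bigl(B(X)-\mu Z\bigr)+O(\eps^3),\qquad
\vartheta(y_\eps)^2=\frac{\eps^2|X|^2}{r(p)^2}+O(\eps^3),
\]
for some quadratic form $B$ and some $\mu\ne0$. For small $\eps$, Eq.\,(14) is
violated on any ball with closure inside the nonempty open set
$\{C_0\,r(p)^2\,|B(X)-\mu Z|<|X|^2\}$. Such a ball can serve as $O$. $\square$

Thus {\sl the finite lower bound assumed in the wormhole argument of {\rm[6]}
does not exist, and neither the static vacuum nor any other state minimizes the
ANEC integral.} A state that supported one of the wormholes of [6] would have a
finite ANEC integral, by the Einstein equation, and would therefore force
$\beta=-\infty$.

It was pointed out in [6] that an unbounded ANEC integral might leave room for
macroscopic wormholes. For a wormhole of fixed shape it does not. The reason is
that timelike averages of the null energy remain bounded below. The use of
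timelike inequalities against wormholes is due to Ford, Roman and Fewster [18],
and the following statement simply combines their idea with the scaling law of
[3,6]. I use Planck units.

\noindent{\it Proposition 3}: Let $m=0$, and suppose that
$R_{ab}\ell^a\ell^b<0$ for some null vector $\ell^a$ at some point of $(M,g)$.
Suppose that $\kappa^2g$, with $\kappa>0$ constant, solves
$G_{ab}=8\pi(\langle T_{ab}\rangle_\omega+T^{\rm cl}_{ab})$ for some Hadamard
state $\omega$ and some $T^{\rm cl}_{ab}$ obeying the null energy condition.
Then
\begin{equation}
\kappa^2\le c_1+c_2|\ln\kappa| ,
\end{equation}
where $c_1$ and $c_2$ depend only on $g$ and the renormalization prescription.

\noindent{\it Proof}: Extend $\ell^a$ to a null vector field near a short
timelike curve on which $R_{ab}\ell^a\ell^b<0$. Fix a nonzero real test
function $F$ on the curve, and write $[X]=\int F^2X_{ab}\ell^a\ell^b\,d\tau$,
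with $\tau$ the proper time of $g$. By Theorem III.1 of [1] there is a finite
$C_1$ such that $[\langle T\rangle]\ge-C_1$ in every Hadamard state on $(M,g)$.
Hadamard two-point functions for $\kappa^2g$ are $\kappa^{-2}$ times those for
$g$. The corresponding stress-energy tensors, with lower indices, are
$\kappa^{-2}(\langle T_{ab}\rangle+H_{ab}\ln\kappa)$, where $H_{ab}$ is a fixed
local curvature tensor of $g$ [3,6]. The Einstein tensor is unchanged by the
scaling. Hence
\[
0>[G]\ge8\pi\kappa^{-2}\bigl(-C_1+[H]\ln\kappa\bigr),
\]
which gives Eq.\,(15). $\square$

Every metric of the form (13) meets the curvature hypothesis, since
$R_{ab}k^ak^b=-2r^{-1}d^2r/dv^2$ along a radial ray and $r$ cannot be concave.
If $g$ is the unit-mass member of the family in [6], then $\kappa$ is the mass
of the wormhole. Eq.\,(15) bounds that mass by a shape-dependent multiple of
the Planck mass, with no appeal to generalized ANEC. I have not computed the
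multiple.

Several cases lie outside these results. Theorem 2 says nothing when
$K\equiv0$, which is where the known positive results lie, or when $\gamma$ is
afocal and also has conjugate points. Massive fields are covered only on
geodesics with a horn. Other couplings, higher spins and interactions are not
treated. Finally, the states constructed here live on a fixed background and
are not claimed to solve the semiclassical Einstein equation. They therefore do
not contradict the self-consistent achronal ANEC, or the transversely smeared
version that holds in perturbation theory [19]. What they show is that a finite
state-independent bound on a single generic light ray is not available as a
replacement for ANEC.

\begin{center}{\bf REFERENCES}\end{center}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\bf 1.} C.\ J.\ Fewster and T.\ A.\ Roman, Phys.\ Rev.\ D {\bf 67}, 044003
(2003); erratum {\bf 80}, 069903 (2009).

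{\bf 2.} G.\ Klinkhammer, Phys.\ Rev.\ D {\bf 43}, 2542 (1991).

{\bf 3.} R.\ M.\ Wald and U.\ Yurtsever, Phys.\ Rev.\ D {\bf 44}, 403 (1991).

{\bf 4.} T.\ Faulkner, R.\ G.\ Leigh, O.\ Parrikar and H.\ Wang, JHEP {\bf 09},
038 (2016); T.\ Hartman, S.\ Kundu and A.\ Tajdini, JHEP {\bf 07}, 066 (2017).

{\bf 5.} M.\ Visser, Phys.\ Lett.\ B {\bf 349}, 443 (1995).

{\bf 6.} U.\ Yurtsever, Phys.\ Rev.\ D {\bf 52}, R564 (1995),
arXiv:gr-qc/9501040.

{\bf 7.} D.\ Urban and K.\ D.\ Olum, Phys.\ Rev.\ D {\bf 81}, 024039 (2010),
arXiv:0910.5925; see also arXiv:1002.4689.

{\bf 8.} A.\ Ishibashi, K.\ Maeda and E.\ Mefford, arXiv:1903.11806 (2019).

{\bf 9.} C.\ J.\ Fewster, K.\ D.\ Olum and M.\ J.\ Pfenning, Phys.\ Rev.\ D
{\bf 75}, 025007 (2007).

{\bf 10.} E.-A.\ Kontou and K.\ D.\ Olum, Phys.\ Rev.\ D {\bf 92}, 124009
(2015).

{\bf 11.} J.\ R.\ Fliss, arXiv:2605.18964 (2026).

{\bf 12.} M.\ J.\ Radzikowski, Commun.\ Math.\ Phys.\ {\bf 179}, 529 (1996);
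H.\ Sahlmann and R.\ Verch, Rev.\ Math.\ Phys.\ {\bf 13}, 1203 (2001).

{\bf 13.} G.\ Giedke and J.\ I.\ Cirac, Phys.\ Rev.\ A {\bf 66}, 032316 (2002).

{\bf 14.} M.\ Hotta, Phys.\ Rev.\ D {\bf 78}, 045006 (2008).

{\bf 15.} R.\ Penrose, in {\it Differential Geometry and Relativity}, edited by
M.\ Cahen and M.\ Flato, Reidel, Dordrecht, 1976.

{\bf 16.} J.\ K.\ Beem, P.\ E.\ Ehrlich and K.\ L.\ Easley, {\it Global
Lorentzian Geometry}, 2nd ed., Dekker, New York, 1996, Chaps.\ 9 and 10.

{\bf 17.} J.\ Ralston, in {\it Studies in Partial Differential Equations}, MAA
Stud.\ Math.\ {\bf 23}, 206 (1982); for Lorentzian manifolds see J.\ Sbierski,
Anal.\ PDE {\bf 8}, 1379 (2015), arXiv:1311.2477.

{\bf 18.} L.\ H.\ Ford and T.\ A.\ Roman, Phys.\ Rev.\ D {\bf 53}, 5496 (1996);
C.\ J.\ Fewster and T.\ A.\ Roman, Phys.\ Rev.\ D {\bf 72}, 044023 (2005).

{\bf 19.} N.\ Graham and K.\ D.\ Olum, Phys.\ Rev.\ D {\bf 76}, 064001 (2007);
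E.\ E.\ Flanagan and R.\ M.\ Wald, Phys.\ Rev.\ D {\bf 54}, 6233 (1996).

\end{document}
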